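\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=3.5cm,bottom=3cm,left=3cm,right=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Ranks over ample fields and their subfields]{Ranks of abelian varieties over ample fields and their subfields}
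\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a field, not algebraic over a finite field, over which every smooth curve with a rational point has infinitely many points of degree at most some fixed $d$. Examples are ample fields and their subfields of finite index. For a non-zero abelian variety $A$ over a subfield $E$ of $F$ we show that $A(F)$ has rank $|F|$, and that so does $A(F)/A(E)$ unless $F/E$ is purely inseparable. Both statements follow from an analogue for Mordell--Weil groups of the independence of field embeddings, which we prove with canonical heights and without the Mordell--Lang conjecture. We also show that an ample extension of infinite degree does not force infinite rank.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Since the work of Frey and Jarden \cite{FJ}, many fields $F$ have been found over which the Mordell--Weil group $A(F)$ of every non-zero abelian variety has infinite rank. By the {\bf rank} of an abelian group $\Lambda$ we mean the cardinal $\dim_\Qq(\Lambda\otimes\Qq)$.

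Many of these fields are {\bf ample} (or {\bf large} \cite{Pop}): every smooth curve with a rational point has infinitely many of them. Fehm and Petersen proved that if $F$ is ample and not algebraic over a finite field, then $A(F)$ has infinite rank, and indeed rank $|F|$. They treated characteristic zero in \cite{FP10} and the general case in \cite{FP19}, both times by means of the Mordell--Lang conjecture for curves.

We strengthen the conclusion of this theorem and weaken its hypothesis. Call $F$ {\bf $d$-ample} if every smooth $F$-curve with an $F$-rational point has infinitely many closed points of degree at most $d$, and {\bf boundedly ample} if it is $d$-ample for some $d$. Our main result (see Section \ref{sec:main}) is the following:

\begin{Theorem}\label{Main}
Let $F$ be a boundedly ample field that is not algebraic over a finite field, let $E\subseteq F$ be a subfield, and let $A/E$ be a non-zero abelian variety.
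\begin{enumerate}
\item[(a)] The group $A(F)$ has rank $|F|$.
\item[(b)] If $F/E$ is not purely inseparable, then $A(F)/A(E)$ has rank $|F|$.
\end{enumerate}
\end{Theorem}

The theorem of Fehm and Petersen is the case $d=1$, $E=F$ of (a). Part (b) seems to be new already for ample fields. It determines the rank of $A(F)/A(E)$ in all cases, because this group is torsion if $F/E$ is purely inseparable or $F$ is algebraic over a finite field. The closest earlier result that we know is Fehm's theorem \cite{Fehm} that a smooth curve with a rational point over an ample field $F$ has $|F|$ points outside any given proper subfield. That theorem does not exclude that $A(F)/A(E)$ is torsion.

Every field with an ample finite extension is boundedly ample. Such fields are called {\bf virtually ample} \cite{BF}, and Srinivasan \cite{Sri} showed that they need not be ample. In that case, (a) comes down to showing that traces of points span a group of infinite rank. Im and Larsen \cite{IL} solved a problem of this kind, for certain points on elliptic curves in characteristic zero, by reduction modulo primes.

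We deduce Theorem \ref{Main} from a version for abelian varieties of the linear independence of field embeddings (see Section \ref{sec:indep}). Two embeddings of a field into an algebraically closed field are {\bf equivalent} if they are equal or, in positive characteristic, differ by an integral power of the Frobenius.

\begin{Theorem}\label{Indep}
Let $F$ be a boundedly ample field that is not algebraic over a finite field, and let $\sigma_1,\dots,\sigma_n$ be pairwise inequivalent embeddings of $F$ into an algebraically closed field $\Omega$. Let $A/F$ and $B/\Omega$ be abelian varieties and $f_i\colon\sigma_iA\to B$ homomorphisms, not all zero. Then the image of
$$
\Phi\colon A(F)\to B(\Omega),\qquad P\mapsto\sum_{i=1}^n f_i(\sigma_iP)
$$
has rank $|F|$.
\end{Theorem}

The proof works uniformly in all characteristics and uses no case of the Mordell--Lang conjecture. It combines the method of Dem'janenko and Manin (see \cite[\S5.2]{Serre}) with a height inequality on a product of two curves, obtained from Riemann--Roch in the manner of Mumford \cite{Mum} and Vojta \cite{Voj}.

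In Section \ref{sec:inf} we show that the passage from an ample field to a subfield of finite index cannot be pushed to any infinite algebraic extension:

\begin{Theorem}\label{Sharp}
Let $M/K$ be an infinite algebraic extension of fields of characteristic zero and $A/K$ an abelian variety. Then there is a regular extension $F/K$ such that $FM$ is ample and $A(F)=A(K)$.
\end{Theorem}

Section \ref{sec:app} contains some consequences and a discussion of Larsen's conjecture, which we do not settle.

\section*{Notation}

\noindent
For a field $K$ we write $\tilde K$ for an algebraic closure and $K_{\rm ins}$ for the perfect closure. Varieties, and in particular curves, are geometrically integral. If $\sigma\colon K\to\Omega$ is an embedding and $V$ is a $K$-variety, then $\sigma V$ is the base change of $V$ along $\sigma$, and $P\in V(K)$ gives a point $\sigma P\in\sigma V(\Omega)$. If $A/K$ is an abelian variety, then $A(K_{\rm ins})/A(K)$ is torsion, since in characteristic $p$ multiplication by $p$ factors through the relative Frobenius.

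\section{Points of bounded degree}

\noindent
In this section we isolate the property of $d$-ample fields that will be used, and we recall a theorem of Artin.

\begin{Lemma}\label{basic}
A field with an ample extension of degree $d$ is $d$-ample. If $F$ is $d$-ample, then so is $F_{\rm ins}$.
\end{Lemma}

\begin{proof}
If $L/F$ has degree $d$ and $C$ is an $F$-curve, then the points of $C(L)$ lie over closed points of degree at most $d$, finitely many over each. This gives the first claim. For the second, let ${\rm char}(F)=p>0$. A smooth $F_{\rm ins}$-curve and a rational point on it descend to some $F^{1/p^k}$. This field is isomorphic to $F$, hence $d$-ample, and degrees of closed points do not grow under base change.
\end{proof}

The next lemma is a variant of the fibre product argument by which Pop and Fehm count points over ample fields, cf.~\cite{Fehm}.

\begin{Lemma}\label{values}
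Let $F$ be $d$-ample, $C$ a smooth $F$-curve, and $x\colon C\to\Pp^1$ a morphism that is \'etale at a point $P_0\in C(F)$ with $x(P_0)=0$. Let $q_1,\dots,q_r\in F[T]$ be polynomials without constant term. Then there exist an extension $L/F$ of degree at most $d$ and $u\in L^\times$ such that $q_k(u)\in x(C(L))$ for all $k$.
\end{Lemma}

\begin{proof}
Let $Z\subseteq\Aa^1\times C^r$ be the scheme of all $(u,P_1,\dots,P_r)$ with $x(P_k)=q_k(u)$ for all $k$. The projection $Z\to\Aa^1$ is \'etale at $z=(0,P_0,\dots,P_0)$. The connected component of $z$ in the \'etale locus is smooth of dimension one and has a rational point, so it is geometrically integral. It therefore has infinitely many closed points of degree at most $d$, and only finitely many of them satisfy $u=0$.
\end{proof}

\begin{Lemma}\label{artin}
Let $\sigma_1,\dots,\sigma_n$ be pairwise inequivalent embeddings of an infinite field $F$ into an algebraically closed field $\Omega$, and let $\Delta\geq0$. There is a finite set $\Sigma\subseteq F^2$ such that no non-zero polynomial in $\Omega[X_1,Y_1,\dots,X_n,Y_n]$ of degree at most $\Delta$ vanishes at all of the points
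$$
(\sigma_1\alpha,\sigma_1\beta,\dots,\sigma_n\alpha,\sigma_n\beta),\qquad(\alpha,\beta)\in\Sigma.
$$
\end{Lemma}

\begin{proof}
By Artin's theorem \cite[VI, Theorem 12.1]{LangAlg}, additive maps into an infinite field that satisfy a non-trivial polynomial relation also satisfy a non-trivial additive polynomial relation. For the $\sigma_i$ this would be a linear relation between the $\sigma_i$ in characteristic zero, and between the maps $\alpha\mapsto\sigma_i(\alpha)^{p^k}$ in characteristic $p$. These are pairwise distinct characters of $F^\times$, so no such relation exists. Hence $\{(\sigma_i\alpha)_i:\alpha\in F\}$ is Zariski-dense in $\Omega^n$, and its square is dense in $\Omega^{2n}$. The claim follows because the polynomials of degree at most $\Delta$ form a space of finite dimension.
\end{proof}

\section{Heights on fibre products}
\label{sec:heights}

\noindent
In this section we show that points in the fibres of a function over $a_1w,\dots,a_mw$ are almost orthogonal for the N\'eron--Tate pairing. We also show that the points belonging to two unrelated values $w$ and $w'$ cannot cancel each other on average.

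{\em Throughout this section, $\Omega$ is either $\tilde\Qq$ or the algebraic closure of a rational function field in one variable over an algebraically closed field.}

Let $h\colon\Pp^1(\Omega)\to\Rr_{\geq0}$ be the absolute logarithmic height. For $a,b\in\Omega^\times$ and $k\in\Zz$ it satisfies $h(ab)\leq h(a)+h(b)$ and $h(a^k)=|k|h(a)$. To a line bundle $\cN$ on a smooth projective $\Omega$-variety $V$ one attaches a height $h_\cN$, which is additive and functorial up to bounded functions. We use two standard facts, see \cite[Chapter 4]{LangFund}:
\begin{enumerate}
\item[(H1)] If a positive power of $\cN$ has a non-zero section, then $h_\cN$ is bounded from below outside the zero set of that section.
\item[(H2)] If $V$ is a curve and $w\colon V\to\Pp^1$ is finite, then for every $\varepsilon>0$
$$
\Bigl|h_\cN-\frac{\deg\cN}{\deg w}\,h\circ w\Bigr|\leq\varepsilon\,h\circ w+O_\varepsilon(1).
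$$
\end{enumerate}

Fix an abelian variety $B/\Omega$ and a symmetric ample line bundle $\cL$ on $B$. The N\'eron--Tate height of $\cL$ has the form $\|P\|^2=\langle P,P\rangle$ for a positive semidefinite symmetric bilinear form on $B(\Omega)\otimes\Rr$, see \cite[Chapter 5]{LangFund}. Thus $2\langle\cdot,\cdot\rangle$ is a height for the line bundle
$$
\cM=({\rm pr}_1+{\rm pr}_2)^*\cL\otimes{\rm pr}_1^*\cL^{-1}\otimes{\rm pr}_2^*\cL^{-1}
$$
on $B\times B$. This bundle is algebraically trivial on the fibres of both projections. Consequently, for morphisms $\psi\colon D\to B$ and $\psi'\colon D'\to B$ from smooth projective curves,
\begin{equation}\label{fibres}
(\psi\times\psi')^*\cM\text{ has degree $0$ on the fibres of both projections of }D\times D'.
\end{equation}

A {\bf datum} is a triple $(D,x,\Psi)$ consisting of a smooth projective $\Omega$-curve $D$, a finite Galois cover $x\colon D\to\Pp^1$, and a non-empty finite set $\Psi$ of non-constant morphisms $D\to B$. For $\psi\in\Psi$ we put
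$$
c_\psi=\deg(\psi^*\cL)/\deg x>0.
$$
A tuple $\ba=(a_1,\dots,a_m)\in(\Omega^\times)^m$ is {\bf admissible} for the datum if the covers $x/a_j\colon D\to\Pp^1$ have pairwise disjoint branch loci. In that case their fibre product
$$
D_\ba=\{(w,R_1,\dots,R_m)\in\Pp^1\times D^m: x(R_j)=a_jw\text{ for all }j\}
$$
is a smooth projective curve of degree $(\deg x)^m$ over the $w$-line. Indeed, it is smooth because over each point of $\Pp^1$ all factors but at most one are \'etale. It is irreducible because each of the $m$ Galois extensions of $\Omega(w)$ meets the compositum of the others in an everywhere unramified, hence trivial, extension. We write $\pi_j\colon D_\ba\to D$ for the projections.

\begin{Lemma}\label{curve}
Let $\ba$ be admissible for $(D,x,\Psi)$ and let $\varepsilon>0$. For all $\psi,\psi'\in\Psi$ and $j\neq k$ we have, on $D_\ba(\Omega)$,
\begin{align*}
\bigl|\,\|\psi(R_j)\|^2-c_\psi h(w)\bigr|&\leq\varepsilon h(w)+O_\varepsilon(1),\\
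|\langle\psi(R_j),\psi'(R_k)\rangle|&\leq\varepsilon h(w)+O_\varepsilon(1).
\end{align*}
\end{Lemma}

\begin{proof}
The first inequality is (H2) for $\pi_j^*\psi^*\cL$. The map $(\pi_j,\pi_k)$ sends $D_\ba$ onto the curve $D_{(a_j,a_k)}\subseteq D\times D$. This curve is the pull-back of the diagonal of $\Pp^1\times\Pp^1$ under $(x/a_j)\times(x/a_k)$, so it is linearly equivalent to a sum of fibres of the two projections. By \eqref{fibres}, the bundle $(\psi\pi_j,\psi'\pi_k)^*\cM$ has degree $0$, and (H2) gives the second inequality.
\end{proof}

The point of the next estimate is the factor $\sqrt m$, where the Cauchy--Schwarz inequality would only give $m$.

\begin{Proposition}\label{surface}
For any two data $(D,x,\Psi)$ and $(D',x',\Psi')$ there is a constant $\kappa>0$ with the following property. Let $\ba$ and $\ba'$ be admissible tuples for them, of the same length $m$. Then there exist a non-zero polynomial $G\in\Omega[W,W']$ and a constant $c$ such that
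$$
\sum_{j=1}^m\langle\psi_j(R_j),\psi'_j(R'_j)\rangle\geq-\kappa\sqrt m\,\bigl(h(w)+h(w')\bigr)-c
$$
for all $\psi_j\in\Psi$, $\psi_j'\in\Psi'$ and all points $(w,(R_j)_j)\in D_\ba(\Omega)$, $(w',(R_j')_j)\in D'_{\ba'}(\Omega)$ with $w,w'\in\Omega$ and $G(w,w')\neq0$.
\end{Proposition}

\begin{proof}
Let $N=\deg x\cdot\deg x'$. Choose an integer $\kappa\geq1$ such that $(\psi\times\psi')^*\cM$ has self-intersection at least $-\kappa N$ for all $\psi\in\Psi$ and $\psi'\in\Psi'$. There are only finitely many choices for the $\psi_j$ and $\psi_j'$, and we can multiply the resulting polynomials $G$. So we may fix one choice.

Consider the surface $S=D_\ba\times D'_{\ba'}$ and the map $\rho=w\times w'\colon S\to\Pp^1\times\Pp^1$, which is finite of degree $N^m$. For each $j$ it factors as
$$
S\xrightarrow{\ \pi_j\times\pi_j'\ }D\times D'\xrightarrow{\ \xi_j\ }\Pp^1\times\Pp^1,\qquad\xi_j=(x/a_j)\times(x'/a_j').
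$$
Let $\Theta$ be the class of the ample bundle $\rho^*\mathcal O(1,1)$, let $E_j$ be the class of $(\psi_j\times\psi_j')^*\cM$, and put $M_j=(\pi_j\times\pi_j')^*E_j$. By \eqref{fibres},
\begin{equation}\label{orth}
E_j\cdot\xi_j^*Z=0\quad\text{for every divisor class $Z$ on }\Pp^1\times\Pp^1.
\end{equation}
Hence
$$
\Theta^2=2N^m,\qquad\Theta\cdot M_j=0,\qquad M_j^2=N^{m-1}E_j^2\geq-\kappa N^m.
$$

We claim that $M_j\cdot M_k=0$ for $j\neq k$. The surface $S$ is finite over $D_{(a_j,a_k)}\times D'_{(a'_j,a'_k)}$, which is the fibre product of the finite flat maps $\xi_j$ and $\xi_k$. Let $p_j,p_k$ be the two projections of this fibre product. Then $p_{k*}p_j^*=\xi_k^*\xi_{j*}$ by \cite[Proposition 1.7]{Ful}. The projection formula and \eqref{orth} give
$$
p_j^*E_j\cdot p_k^*E_k=(\xi_k^*\xi_{j*}E_j)\cdot E_k=0,
$$
and the claim follows by pulling back to $S$.

Now let $e=\kappa\lceil\sqrt m\rceil\leq2\kappa\sqrt m$ and $\Xi=e\Theta+\sum_jM_j$. Then
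$$
\Xi^2\geq(2e^2-\kappa m)N^m>0\qquad\text{and}\qquad\Xi\cdot\Theta=2eN^m>0.
$$
By Riemann--Roch \cite[V, Corollary 1.8]{Har}, a positive multiple of $\Xi$ is effective. So by (H1), the height
$$
e\bigl(h(w)+h(w')\bigr)+2\sum_j\langle\psi_j(R_j),\psi'_j(R'_j)\rangle
$$
attached to $\Xi$ is bounded from below outside a proper closed subset of $S$. Take for $G$ a non-zero polynomial that vanishes on the affine part of the image of this subset under $\rho$.
\end{proof}

\section{Independence of conjugate points}
\label{sec:indep}

\noindent
We will prove Theorem \ref{Indep} by taking traces of the points provided by Lemma \ref{values}. Several conjugates of such a point may lie in the same fibre of $x$. To keep them from cancelling, we choose $x$ of large prime degree.

\begin{Lemma}\label{function}
Let $F$ be an infinite field, $C$ a smooth projective $F$-curve, and $P_0\in C(F)$. For every sufficiently large integer $\ell$ there is a morphism $x\colon C\to\Pp^1$ of degree $\ell$ that is \'etale over $0$ and $\infty$ and satisfies $x(P_0)=0$.
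\end{Lemma}

\begin{proof}
For large $\ell$ the divisors $(\ell-1)P_0$ and $\ell P_0$ are very ample. By Bertini's theorem there are geometrically reduced $F$-rational divisors $Z_0\in|(\ell-1)P_0|$ and $Z_\infty\in|\ell P_0|$ such that $P_0$, $Z_0$ and $Z_\infty$ are pairwise disjoint. Take $x$ with divisor $P_0+Z_0-Z_\infty$.
\end{proof}

\begin{Lemma}\label{prime}
Let $x\colon C\to\Pp^1$ be a separable cover of prime degree $\ell$ of smooth projective curves over an algebraically closed field. Let $D\to\Pp^1$ be its Galois closure and $g_1,\dots,g_\ell\colon D\to C$ the morphisms over $\Pp^1$. Let $f\colon C\to B$ be a non-constant morphism to an abelian variety. If the integers $n_1,\dots,n_\ell$ are not all equal, then $\sum_sn_s\,f\circ g_s$ is non-constant.
\end{Lemma}

\begin{proof}
The Galois group of $D\to\Pp^1$ is a transitive subgroup of $S_\ell$, so it contains an element $\gamma$ of order $\ell$ that permutes the $g_s$ cyclically. It acts on the torsion-free group of morphisms $D\to B$ modulo constants. The annihilator $I$ of $f\circ g_1$ in the group algebra $\Qq[\langle\gamma\rangle]$ is a proper ideal. The morphism $\sum_sf\circ g_s$ factors through $\Pp^1$ and is thus constant, so $I$ contains $1+\gamma+\dots+\gamma^{\ell-1}$. The rational multiples of this element form a maximal ideal, with quotient $\Qq(\zeta_\ell)$. Therefore they exhaust $I$.
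\end{proof}

\begin{Proposition}\label{gram}
Let $\Omega$, $h$, $B$ and $\cL$ be as in Section \ref{sec:heights}, and let $F$, $A$, $\sigma_i$, $f_i$ and $\Phi$ be as in Theorem \ref{Indep}. Assume that all $f_i$ are non-zero and that $h(\sigma_1t)>0$ for some $t\in F$. Then there are finite families of points in $\Phi(A(F))$ whose Gram matrices have arbitrarily large rank.
\end{Proposition}

\begin{proof}
The $\sigma_i$ extend to pairwise inequivalent embeddings of $F_{\rm ins}$, and $A(F_{\rm ins})/A(F)$ is torsion. So by Lemma \ref{basic} we may assume that $F$ is perfect and $d$-ample.

\medskip
{\sc Step 1: The data.}
Let $C\subseteq A$ be a smooth $F$-curve through the origin that is a complete intersection of very ample divisors, with $C=A$ if $\dim A=1$. Such a curve exists by Bertini's theorem, applied to the quadrics through the origin in a projective embedding of $A$. Since $f_i\neq0$, some power of $f_i^*\cL$ is represented by a non-zero effective divisor. This divisor has positive intersection number with the complete intersection $\sigma_iC$. Hence $f_i$ is non-constant on $\sigma_iC$.

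Choose $x\colon C\to\Pp^1$ as in Lemma \ref{function}, with $P_0$ the origin and with prime degree $\ell>d$. Let $x_i\colon D_i\to\Pp^1$ be the Galois closure of $\sigma_ix$, and let $g_{i,1},\dots,g_{i,\ell}\colon D_i\to\sigma_iC$ be the morphisms over $\Pp^1$. Put
$$
\Psi_i=\Bigl\{\sum_sn_s\,f_i\circ g_{i,s}\ :\ n_s\in\Zz_{\geq0},\ 1\leq\sum_sn_s\leq d\Bigr\}.
$$
By Lemma \ref{prime}, each $(D_i,x_i,\Psi_i)$ is a datum. Let $c_0$ and $c_1$ be the minimum and the maximum of the $c_\psi$ for $\psi\in\bigcup_i\Psi_i$. Let $\kappa$ be a constant as in Proposition \ref{surface} that works for all pairs $(i,i')$, including those with $i=i'$.

Now fix $m\geq1$. The branch points of the $x_i$ lie in $\Omega^\times$ and $F$ is infinite. So there is $\ba\in(F^\times)^m$ such that $\sigma_i\ba$ is admissible for the $i$-th datum, for every $i$. Let $G_{ii'}$ be the polynomial that Proposition \ref{surface} attaches to $\sigma_i\ba$ and $\sigma_{i'}\ba$. Let $\Sigma\subseteq F^2$ be as in Lemma \ref{artin} for $\Delta=1+2(nd)^2\max\deg G_{ii'}$.

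\medskip
{\sc Step 2: The points.}
Let $H>0$ be large, and let $b$ be a power of $t$ with $h(\sigma_1b)\geq2H$. Apply Lemma \ref{values} to the polynomials
$$
a_jb^{\epsilon}(\alpha T+\beta T^2),\qquad1\leq j\leq m,\quad\epsilon\in\{0,1\},\quad(\alpha,\beta)\in\Sigma.
$$
We obtain an extension $L/F$ of degree at most $d$ and an element $u\in L^\times$. Let $\cT$ be the set of embeddings $\tau\colon F(u)\to\Omega$ that extend one of the $\sigma_i$, say $\sigma_{i(\tau)}$. Then $|\cT|\leq nd$. Fix $\tau_1\in\cT$ with $i(\tau_1)=1$.

The linear forms
$$
\lambda_\tau=\tau(u)X_{i(\tau)}+\tau(u)^2Y_{i(\tau)},\qquad\tau\in\cT,
$$
are non-zero, and any two of them are linearly independent. Indeed, if $\tau\neq\tau'$ and $i(\tau)=i(\tau')$, then $\tau(u)$ and $\tau'(u)$ are distinct and non-zero. Therefore
$$
\lambda_{\tau_1}\prod_{\epsilon\in\{0,1\}}\ \prod_{\tau\neq\tau'}G_{i(\tau)i(\tau')}\bigl(\tau(b)^\epsilon\lambda_\tau,\ \tau'(b)^\epsilon\lambda_{\tau'}\bigr)
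$$
is a non-zero polynomial of degree at most $\Delta$. Choose $(\alpha,\beta)\in\Sigma$ such that it does not vanish at $(\sigma_i\alpha,\sigma_i\beta)_i$, and put $v=\alpha u+\beta u^2$. The value of $\lambda_\tau$ at this point is $\tau v$. In particular $v\neq0$, and
$$
2H\leq h(\sigma_1b)\leq h(\tau_1v)+h(\tau_1(bv)).
$$
So for a suitable $w\in\{v,bv\}$ we have
\begin{equation}\label{good}
\eta:=\max_{\tau\in\cT}h(\tau w)\geq H,\qquad G_{i(\tau)i(\tau')}(\tau w,\tau'w)\neq0\quad\text{for all }\tau\neq\tau'.
\end{equation}
By the choice of $u$ there are $P_1,\dots,P_m\in C(L)$ with $x(P_j)=a_jw$. We put
$$
Q_j=\Phi(\Tr_{L/F}P_j)\in\Phi(A(F)).
$$

\medskip
{\sc Step 3: The Gram matrix.}
We have $Q_j=\sum_{\tau\in\cT}Q_{\tau,j}$ with $Q_{\tau,j}=\sum_\nu f_{i(\tau)}(\nu P_j)$, where $\nu$ runs over the extensions of $\tau$ to $L$. There are between $1$ and $d$ such extensions.

Fix $\tau$ and let $i=i(\tau)$. The points $\nu P_j$ all lie in the fibre of $\sigma_ix$ over $\sigma_i(a_j)\tau(w)$. Choose $R_{\tau,j}\in D_i(\Omega)$ over this value. Then the points $g_{i,s}(R_{\tau,j})$, $1\leq s\leq\ell$, exhaust that fibre. Hence
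$$
Q_{\tau,j}=\psi_{\tau,j}(R_{\tau,j})\quad\text{for some }\psi_{\tau,j}\in\Psi_i,
$$
and $(\tau w,R_{\tau,1},\dots,R_{\tau,m})$ is a point of $(D_i)_{\sigma_i\ba}$.

Below, $o(1)$ denotes a term that tends to $0$ as $H\to\infty$ with $m$ fixed. The curves $(D_i)_{\sigma_i\ba}$ and the finite sets $\Psi_i$ were chosen before $H$. So Lemma \ref{curve} and \eqref{good} give
\begin{equation}\label{almost}
\|Q_{\tau,j}\|^2=c_{\psi_{\tau,j}}h(\tau w)+o(1)\eta,\qquad\langle Q_{\tau,j},Q_{\tau,k}\rangle=o(1)\eta\quad(j\neq k).
\end{equation}

Let $\mathcal G=(\langle Q_j,Q_k\rangle)_{j,k}$. For a unit vector $y\in\Rr^m$, \eqref{almost} shows that $\|\sum_jy_jQ_{\tau,j}\|^2\leq(c_1+o(1))\eta$ for each $\tau$. By the triangle inequality, every eigenvalue of $\mathcal G$ is at most
$$
\bigl((nd)^2c_1+o(1)\bigr)\eta.
$$
On the other hand,
$$
\operatorname{tr}\mathcal G=\sum_\tau\sum_j\|Q_{\tau,j}\|^2+\sum_{\tau\neq\tau'}\sum_j\langle Q_{\tau,j},Q_{\tau',j}\rangle.
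$$
In the first sum we keep only one $\tau$ with $h(\tau w)=\eta$ and use \eqref{almost}. To the second sum we apply Proposition \ref{surface}, which \eqref{good} allows. This gives
$$
\operatorname{tr}\mathcal G\geq\bigl(c_0m-2(nd)^2\kappa\sqrt m-o(1)\bigr)\eta.
$$
The trace of $\mathcal G$ is at most its rank times its largest eigenvalue. So for large $H$,
$$
\operatorname{rank}\mathcal G\geq\frac{c_0m-2(nd)^2\kappa\sqrt m}{(nd)^2c_1}-1.
$$
Since $c_0$, $c_1$ and $\kappa$ do not depend on $m$, the right hand side tends to infinity with $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Indep}]
After discarding some indices we may assume that all $f_i$ are non-zero. Let $\Lambda=\Phi(A(F))$. Its rank is at most $|F|$.

Suppose first that $F$ is algebraic over $\Qq$. Then $A'=\prod_i\sigma_iA$ is defined over $\tilde\Qq\subseteq\Omega$. So is the kernel of $\sum_if_i\colon A'\to B$, since its torsion points are dense in it. Replacing $B$ by the quotient of $A'$ by this kernel, we may assume that $\Omega=\tilde\Qq$. Proposition \ref{gram} with $t=2$ shows that $\Lambda$ has infinite rank, that is, rank $|F|$.

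Suppose next that $F$ is countable and contains an element $t$ that is transcendental over the prime field. Extend $\sigma_1t$ to a transcendence basis of $\Omega$, and let $k\subseteq\Omega$ be the algebraic closure of the field generated by the other members of that basis. Then $\Omega$ is the algebraic closure of $k(\sigma_1t)$, and the corresponding height satisfies $h(\sigma_1t)>0$. Again Proposition \ref{gram} shows that $\Lambda$ has infinite rank.

Finally, let $F$ be uncountable and suppose that $\Lambda$ has rank less than $|F|$. The torsion subgroup of $B(\Omega)$ is countable, so $|\Lambda|<|F|$. Choose $\cL$ symmetric and very ample. There is an algebraically closed subfield $k_0\subseteq\Omega$ with $|k_0|<|F|$ over which $B$, $\cL$ and all points of $\Lambda$ are defined. Choose $t\in F$ with $\sigma_1t\notin k_0$. Using a transcendence basis of $\Omega/k_0$, we find as above an algebraically closed field $k\supseteq k_0$ such that $\Omega$ is the algebraic closure of the rational function field $k(\sigma_1t)$. The Weil height of a projective embedding of $B$ over $k$ given by $\cL$ vanishes on the group $B(k)$, and hence so does the N\'eron--Tate height. Thus all Gram matrices of points of $\Lambda$ are zero, contradicting Proposition \ref{gram}.
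\end{proof}

\begin{Remark}
The embeddings have to be inequivalent, and not merely distinct. If $\sigma_2(a)=\sigma_1(a)^p$ for all $a\in F$, let $f_1\colon\sigma_1A\to\sigma_2A$ be the relative Frobenius and $f_2=-{\rm id}$. Then $\Phi=0$.
\end{Remark}

\section{Proof of Theorem \ref{Main}}
\label{sec:main}

\noindent
We apply Theorem \ref{Indep} with $\Omega=\tilde F$ and $B=A_\Omega$. Part (a) is the case where $n=1$, $\sigma_1$ is the inclusion and $f_1$ is the identity.

For (b), recall that the fixed field of ${\rm Aut}(\Omega/E)$ is $E_{\rm ins}$. As $F\not\subseteq E_{\rm ins}$, there is an $E$-embedding $\sigma\colon F\to\Omega$ different from the inclusion. Since $A$ is defined over $E$, we have $\sigma A_F=B$.

If $\sigma$ is not equivalent to the inclusion, then by Theorem \ref{Indep} the image of
$$
A(F)\to B(\Omega),\qquad P\mapsto\sigma P-P
$$
has rank $|F|$. This map vanishes on $A(E)$, so $A(F)/A(E)$ has rank $|F|$.

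If $\sigma$ is equivalent to the inclusion, then a non-zero power of the Frobenius fixes $E$ pointwise. So $E$ and $A(E)$ are finite, and (b) follows from (a). \qed

\section{Ample extensions of infinite degree}
\label{sec:inf}

\noindent
We prove Theorem \ref{Sharp} by adjoining generic points, as Srinivasan does in \cite{Sri}. The varieties that we use are fibres of trace maps on Weil restrictions of curves.

{\em All fields in this section have characteristic zero.}

We need two facts about rational maps to an abelian variety over an algebraically closed field \cite[Theorems 3.1 and 3.4]{Milne}. On a smooth variety, such a map is a morphism. On a product of varieties, it satisfies
\begin{equation}\label{rigid}
\varphi(y_1,y_2)=\varphi(y_1,z_2)+\varphi(z_1,y_2)-\varphi(z_1,z_2)
\end{equation}
for every smooth point $(z_1,z_2)$.

\begin{Lemma}\label{fibre}
Let $k$ be algebraically closed, let $C$ be a smooth projective $k$-curve of genus $g\geq1$, embedded into its Jacobian $J$ by means of a base point, and let $r\geq4g+2$. Then
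$$
Z=\{(P_1,\dots,P_r)\in C^r:P_1+\dots+P_r=0\},
$$
with its reduced structure, is a variety of dimension $r-g$. Every rational map $\varphi$ from $Z$ to an abelian variety $A$ has a positive multiple that extends to a morphism $C^r\to A$.
\end{Lemma}

\begin{proof}
Let $\mu\geq2g+1$. A geometric fibre of the sum map $s_\mu\colon C^\mu\to J$ is the preimage of a very ample complete linear system $\Pp^{\mu-g}$ under the finite flat map $C^\mu\to{\rm Sym}^\mu C$. Each of its components therefore dominates $\Pp^{\mu-g}$. The monodromy group of the hyperplane sections of a projective curve is the full symmetric group \cite[III, \S1]{ACGH}, so there is only one component. For $\mu=r$ this gives the first claim.

Write $r=\mu_1+\mu_2$ with $\mu_1,\mu_2\geq2g+1$, and let $X_1$ and $X_2$ be the generic fibres of $s_{\mu_1}$ and $-s_{\mu_2}$. By the above and generic smoothness, they are smooth projective $k(J)$-varieties. Their product is the generic fibre of the surjection $Z\to J$ given by the sum of the first $\mu_1$ coordinates. So $\varphi$ induces a morphism $X_1\times X_2\to A_{k(J)}$.

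Sum \eqref{rigid} over the $N$ conjugates of a geometric point $(z_1,z_2)$ of $X_1\times X_2$. This gives $N\varphi(y_1,y_2)=\varphi_1(y_1)+\varphi_2(y_2)$ with morphisms $\varphi_i\colon X_i\to A_{k(J)}$ defined over $k(J)$. The function field of $X_i$ is $k(C^{\mu_i})$. Hence $\varphi_i$ is a rational map, and thus a morphism, from $C^{\mu_i}$ to $A$.
\end{proof}

\begin{Lemma}\label{step}
Let $M/K$ be an infinite algebraic extension, $A/K$ an abelian variety, and $C$ a smooth projective $M$-curve with a point $P_0\in C(M)$. Then there is a $K$-variety $V$ with $A(K(V))=A(K)$ and $C(M(V))\neq C(M)$.
\end{Lemma}

\begin{proof}
If $C$ has genus $g=0$, take $V=\Pp^1$. Otherwise embed $C$ into its Jacobian $J$ by means of $P_0$. The group ${\rm Hom}_M(J,A_M)$ is finitely generated. So there is a finite extension $L_0/K$ in $M$ over which $C$, $P_0$ and all elements of this group are defined. We regard $C$ and $J$ as varieties over $L_0$. Choose a finite extension $L/L_0$ in $M$ of degree $r\geq4g+2$.

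Let $W=\Res_{L/K}C_L\subseteq\Res_{L/K}J_L$. Let $V$ be the reduced intersection of $W$ with the kernel of the trace map $\Res_{L/K}J_L\to\Res_{L_0/K}J$. Over $\tilde K\supseteq M$ we have $W_{\tilde K}=\prod_\sigma\sigma C$, where $\sigma$ runs over the $K$-embeddings $L\to\tilde K$. The subscheme $V_{\tilde K}$ consists of the $(P_\sigma)_\sigma$ with
\begin{equation}\label{trace}
\sum_{\sigma|_{L_0}=\sigma_0}P_\sigma=0\quad\text{for every $K$-embedding }\sigma_0\colon L_0\to\tilde K.
\end{equation}
Thus $V_{\tilde K}$ is a product of varieties $Z$ as in Lemma \ref{fibre}, and $V$ is a $K$-variety. Each $Z$ has positive dimension and is stable under permutation of the coordinates, so all of its coordinates are non-constant. The projection $V_L\to C_L$ therefore gives a point of $C(M(V))$ outside $C(M)$.

Let $\varphi\in A(K(V))$. By \eqref{rigid} and Lemma \ref{fibre}, a positive multiple of $\varphi$ extends to a morphism $W_{\tilde K}\to A_{\tilde K}$. Summing over its Galois conjugates, we see that a positive multiple $N\varphi$ extends to a $K$-morphism $W\to A$. By \eqref{rigid} and the Albanese property of the Jacobian, this morphism has the form
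$$
(P_\sigma)_\sigma\mapsto Q+\sum_\sigma\alpha_\sigma(P_\sigma)
$$
with a constant $Q$ and uniquely determined homomorphisms $\alpha_\sigma\colon\sigma J\to A_{\tilde K}$. By uniqueness, $\alpha_{\gamma\sigma}=\gamma\alpha_\sigma$ for all $\gamma\in\Gal(\tilde K/K)$. In particular $\alpha_{\rm id}$ is defined over $L\subseteq M$, and hence over $L_0$. So $\alpha_\sigma$ depends only on $\sigma|_{L_0}$, and \eqref{trace} shows that $N\varphi$ is constant. Then $\varphi$ is constant too, that is, $\varphi\in A(K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Sharp}]
Call an extension $K'/K$ good if it is regular and $A(K')=A(K)$. The union of a chain of good extensions is good. If $K'$ is good, then $K'M/K'$ is infinite algebraic, so Lemma \ref{step} applies to it and yields another good extension.

Put $K_0=K$. Given a good extension $K_n$, well-order the smooth projective $K_nM$-curves with a rational point. Apply Lemma \ref{step} to their base changes one after the other, taking unions at limit stages. This gives a good extension $K_{n+1}\supseteq K_n$ with $C(K_{n+1}M)\neq C(K_nM)$ for each of these curves $C$.

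The field $F=\bigcup_nK_n$ is good. A smooth projective $FM$-curve and a rational point on it descend to some $K_nM$, and the curve gains a point at every later stage. Every smooth curve is cofinite in a smooth projective one, so $FM$ is ample.
\end{proof}

\section{Corollaries and Applications}
\label{sec:app}

\noindent
In the first three subsections, $F$ is a boundedly ample field that is not algebraic over a finite field.

\subsection{Fields generated by subgroups}

Up to inseparability, $F$ can be recovered from any sufficiently big subgroup of a single Mordell--Weil group.

\begin{Corollary}
Let $A$ be a non-zero abelian variety over a subfield $K$ of $F$, and let $\Lambda\subseteq A(F)$ be a subgroup such that $A(F)/\Lambda$ has rank less than $|F|$. Then $F$ is purely inseparable over $K(\Lambda)$.
\end{Corollary}

\begin{proof}
Apply Theorem \ref{Main}(b) with $E=K(\Lambda)$.
\end{proof}

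For example, the field $\Qq^{\rm tr}$ of totally real numbers is ample \cite{Pop}. So for a non-zero abelian variety $A/\Qq$, every subgroup of finite corank in $A(\Qq^{\rm tr})$ generates all of $\Qq^{\rm tr}$.

\subsection{Points with independent conjugates}

A single point can avoid all linear relations at once.

\begin{Corollary}
Let $A/F$ be an abelian variety and let $\sigma_1,\dots,\sigma_n$ be pairwise inequivalent embeddings of $F$ into an algebraically closed field $\Omega$. Then there is $P\in A(F)$ such that $(\sigma_1P,\dots,\sigma_nP)$ generates a Zariski-dense subgroup of $A'=\prod_i\sigma_iA$.
\end{Corollary}

\begin{proof}
We use the usual argument for Amitsur's lemma on locally dependent operators. Let $R={\rm End}(A')\otimes\Qq$, and let $U$ be the image of $A(F)\otimes\Qq$ in $A'(\Omega)\otimes\Qq$. Choose $y\in U$ with $\dim_\Qq Ry$ maximal, and let $e_1y,\dots,e_ry$ be a basis of $Ry$, with $e_i\in R$.

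Suppose that $fy=0$ for some non-zero $f\in R$. By Theorem \ref{Indep} the space $fU$ has infinite dimension, so there is $z\in U$ with $fz\notin Ry$. The vectors $e_1(y+tz),\dots,e_r(y+tz),fz$ are linearly independent for $t=0$, hence for all but finitely many $t\in\Qq$. For $t\neq0$ they all lie in $R(y+tz)$, because $f(y+tz)=tfz$. This contradicts the choice of $y$.

Thus no non-zero element of $R$ kills $y$. Some positive multiple of $y$ comes from a point $P\in A(F)$. By Poincar\'e reducibility, every proper algebraic subgroup of $A'$ is killed by a non-zero endomorphism, so $P$ has the required property.
\end{proof}

\subsection{Galois module structure}

The following is a counterpart of the normal basis theorem.

\begin{Corollary}
Let $F/E$ be a finite Galois extension with group $\Gamma$, and let $A/E$ be a non-zero abelian variety. Then $A(F)\otimes\Qq$ is a free $\Qq[\Gamma]$-module of rank $|F|$.
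\end{Corollary}

\begin{proof}
Since $E$ is infinite, the elements of $\Gamma$ are pairwise inequivalent embeddings of $F$ into $\tilde F$. By Theorem \ref{Indep}, each primitive central idempotent of $\Qq[\Gamma]$ has an image of dimension $|F|$ on $A(F)\otimes\Qq$. So every simple $\Qq[\Gamma]$-module occurs with multiplicity $|F|$.
\end{proof}

\subsection{Larsen's conjecture}

Let $F$ be a field that is not algebraic over a finite field and has a finitely generated absolute Galois group. Larsen's conjecture \cite{Lar} predicts that every non-zero abelian variety over $F$ has infinite rank. Im and Larsen \cite{IL} proved this for elliptic curves in characteristic zero. As explained in \cite{FP19}, the full conjecture would follow from the conjecture \cite{JK} that $F$ is ample.

By Theorem \ref{Main} it is enough to show that $F$ is boundedly ample, for instance that some finite extension of $F$ is ample. We do not know whether this holds. Theorem \ref{Sharp} shows, on the other hand, that it is not enough for $F$ to have an ample Galois extension with finitely generated group:

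\begin{Corollary}
For every prime $p$ there exist a field $F$ of characteristic zero with an ample $\Zz_p$-extension and an elliptic curve $A/F$ such that $A(F)$ is finite.
\end{Corollary}

\begin{proof}
Apply Theorem \ref{Sharp} to the cyclotomic $\Zz_p$-extension $M$ of $K=\Qq$ and the curve $y^2=x^3-x$. Since $F/\Qq$ is regular, $\Gal(FM/F)\cong\Zz_p$.
\end{proof}

\end{document}
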